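\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Convergence of pinched fourth order curvature flows without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bour proved that on a compact $4$-manifold, the gradient flows of certain quadratic curvature functionals exist for all time and subconverge to a round metric, provided the initial metric has positive Yamabe constant and energy below an explicit threshold. His proof excludes singularities by a blow-up and a rigidity theorem for non-compact Bach-flat manifolds.

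We give a short proof, with the same threshold, by a priori estimates on the given manifold. Below the threshold, the gradient of the functional controls both the energy and the first derivative of the curvature. Gronwall's lemma then gives long-time existence and exponential convergence of the whole flow.
\end{abstract}

\section{Introduction}

In dimension four, the $L^2$ norms of the components of the curvature are scale invariant, and one can look for a best metric by decreasing them along a gradient flow. Let $(M,g)$ be a compact Riemannian $4$-manifold, always connected and without boundary. Let $W$ be its Weyl tensor, $R$ its scalar curvature and $E=Ric-\frac14Rg$ its traceless Ricci tensor, and set
\[
\F_W(g)=\int_M|W|^2dv,\qquad \F_E(g)=\int_M|E|^2dv,\qquad \F_R(g)=\int_MR^2dv .
\]
As in \cite{Bou10}, the squared norms of $Rm$, $W$ and their covariant derivatives carry a factor $\frac14$, so that $|W|^2=\frac14W_{ijkl}W^{ijkl}$. All other tensors have their usual norm. The Gauss-Bonnet formula reads
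\begin{equation}\label{eq:GB}
\F_W-\tfrac12\F_E+\tfrac1{24}\F_R=8\pi^2\chi(M),
\end{equation}
and the Yamabe constant $Y_g$ is the largest number such that
\begin{equation}\label{eq:Yamabe}
Y_g\nm{u}_4^2\leq\int_M\Bigl(|\nabla u|^2+\frac16Ru^2\Bigr)dv\qquad\text{for all }u\in H^1(M).
\end{equation}
For $\alpha\in(0,1)$, we consider the functional $\F^\alpha=(1-\alpha)\F_W+\frac\alpha2\F_E$ and the flow
\begin{equation}\label{eq:flow}
\partial_tg=-2\nabla\F^\alpha(g),\qquad g(0)=g_0 .
\end{equation}

For $\alpha=1$, Streets \cite{Str12} showed that this flow converges to a round metric when $Y_{g_0}>0$ and $\F_W+\frac12\F_E$ is initially below a non-explicit constant. Bour then obtained an explicit threshold for each $\alpha\in(0,1)$. Put
\[
m_\alpha=\min\Bigl(2\alpha,\ \frac89(1-\alpha)\Bigr),
\]
which equals $2\alpha$ exactly when $\alpha\leq\frac4{13}$.

\begin{thm}[Bour, {\cite[Theorem 1.13]{Bou10}}]\label{thm:Bour}
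Let $(M,g_0)$ be a compact Riemannian $4$-manifold and $\alpha\in(0,1)$. Assume that $Y_{g_0}>0$ and $\F^\alpha(g_0)<m_\alpha\pi^2\chi(M)$. Then the solution of \eqref{eq:flow} is defined on $[0,\infty)$, and along some sequence of times it converges smoothly to a round $S^4$ or $\mathbb RP^4$.
\end{thm}

The diffeomorphism type of $M$ is known under a weaker pinching, by a theorem of Chang, Gursky and Yang \cite{CGY03}. That theorem says nothing about the flow, and we do not use it.

The only proof of Theorem~\ref{thm:Bour} that we know is Bour's. He proves derivative estimates for flows with bounded curvature, a lower bound on the injectivity radius and a compactness theorem for flows. If the curvature is unbounded, these produce a complete non-compact limit, which is scalar-flat by a Liouville theorem of Yau, and Bach-flat. A rigidity theorem for complete manifolds excludes this limit. Compactness and rigidity are then used a second time as $t\to\infty$. For $\alpha=1$, Streets \cite{Str12} and, in a related setting, Lai \cite{Lai26} also exclude singularities by a blow-up.

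We replace this scheme by one inequality, Theorem~\ref{thm:coercive}, which holds for every metric below the threshold. It shows that $\nm{\nabla Rm}_2^4$ is integrable in time, and this is the coefficient that appears in the energy estimate for $\nabla Rm$. No rescaled limit, injectivity radius, compactness theorem or non-compact manifold enters the proof. We also dispense with the solution of the Yamabe problem and with the $L^p$ interpolation inequalities for tensors. Apart from classical curvature identities, we quote three facts: short-time existence and uniqueness, the existence of subcritical Yamabe minimizers, and the continuity of $Y_g$. No statement of \cite{Bou10} is assumed. We do not revisit its description of singularities at higher energy.

Several of the ideas come from earlier work. Theorem~\ref{thm:coercive} is a quantitative form of the compact case of Bour's rigidity theorem. The pairing of the gradient with $E$, the inequality of Lemma~\ref{lem:algebra} and the shape of the energies in Section~\ref{sec:energy} are his. A coercive estimate for the gradient was first used for these flows by Streets \cite[Section 3]{Str12}, to obtain exponential decay. It assumes small energy and pointwise bounds $0<\mu_1\leq R\leq\mu_2$, so it applies only once the curvature is under control; ours needs no pointwise assumption. Kuwert and Sch\"atzle \cite{KS01} have estimates of the same kind for the Willmore functional. Deriving regularity from a scale invariant space-time integral by Gronwall's lemma is classical, see for instance \cite{Stru85}. Finally, Bour's thesis \cite{Bou12}, which we have not been able to consult, deals with the same flows. We claim no priority for the passage from subconvergence to convergence: the contribution here is the proof.

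The results are stated below. Section~\ref{sec:gradient} gives the gradient of $\F^\alpha$ and short-time existence, and Section~\ref{sec:Sobolev} a uniform Sobolev inequality. The coercive estimate is proved in Section~\ref{sec:coercive} and the energy estimates in Section~\ref{sec:energy}. They are combined in Section~\ref{sec:proofs}. An appendix proves two standard inequalities.

\subsection{A coercive estimate}

\begin{defn}
Fix $\alpha\in(0,1)$ and $\epsilon>0$. A metric $g$ on a compact $4$-manifold $M$ is \emph{$\epsilon$-pinched} if
\[
\mathrm{Vol}_g(M)=1,\qquad Y_g>0\qquad\text{and}\qquad\F^\alpha(g)\leq m_\alpha(\pi^2\chi(M)-\epsilon).
\]
\end{defn}

\begin{thm}\label{thm:coercive}
There is a constant $C=C(\alpha,\epsilon,\chi(M))$ such that every $\epsilon$-pinched metric satisfies
\[
\nm{W}_4^2+\nm{E}_4^2+\nm{\nabla Rm}_2^2\leq C\,\nm{E}_2\,\nm{\nabla\F^\alpha}_2 .
\]
\end{thm}

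\subsection{Application to the gradient flows}

The next statement contains Theorem~\ref{thm:Bour}.

\begin{thm}\label{thm:main}
Let $(M,g_0)$ be a compact Riemannian $4$-manifold and $\alpha\in(0,1)$. Assume that $Y_{g_0}>0$ and $\F^\alpha(g_0)<m_\alpha\pi^2\chi(M)$. Then the solution $g_t$ of \eqref{eq:flow} is defined on $[0,\infty)$. As $t\to\infty$, it converges exponentially fast in every $C^k$ norm to a metric $g_\infty$ of constant positive curvature. Thus $(M,g_\infty)$ is a round $S^4$ or $\mathbb RP^4$.
\end{thm}

We also recover Corollaries 1.14 and 1.15 of \cite{Bou10}.

\begin{cor}\label{cor:sphere}
A compact Riemannian $4$-manifold $(M,g)$ with $Y_g>0$ is diffeomorphic to $S^4$ or $\mathbb RP^4$ as soon as
\[
\F_W(g)+\frac29\F_E(g)<\frac89\pi^2\chi(M)\qquad\text{or}\qquad\F_W(g)+\frac6{13}Y_g^2<\frac{40}{13}\pi^2\chi(M).
\]
\end{cor}

\paragraph{Notation.}
We write $\Delta=-\nabla^i\nabla_i$ and $\nm{U}_{H^k}^2=\sum_{j\leq k}\nm{\nabla^jU}_2^2$. In an orthonormal frame, $Rm_{ijij}$ is a sectional curvature. We set $\mathring{Rm}(h)_{ij}=Rm_{kilj}h^{kl}$, and likewise for $\mathring W(h)$. The symbol $U*V$ stands for a linear combination of metric contractions of $U\otimes V$, possibly tensored with $g$, whose coefficients do not depend on the metric. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\alpha$, $\epsilon$ and $\chi(M)$, while $c_k$ and $C_k$ may also depend on $k$.

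\section{The gradient and short-time existence}\label{sec:gradient}

The gradients of $\F_R$ and $\F_{Ric}=\F_E+\frac14\F_R$ are (see \cite[Chapter 4.H]{Bes87})
\begin{align*}
\nabla\F_R&=2\nabla^2R+2\Delta R\,g-2RE,\\
\nabla\F_{Ric}&=\Delta Ric+\nabla^2R+\tfrac12\Delta R\,g+\tfrac12|Ric|^2g-2\mathring{Rm}(Ric),
\end{align*}
and the decomposition of the curvature tensor gives
\[
\mathring{Rm}(Ric)=\mathring W(E)-E^2+\tfrac12|E|^2g+\tfrac16RE+\tfrac1{16}R^2g .
\]
By \eqref{eq:GB}, the functionals $2\F^\alpha$ and $\F_{Ric}-\frac{4-\alpha}{12}\F_R$ differ by a constant. Hence $G=\nabla\F^\alpha$ is given by
\begin{equation}\label{eq:G}
\begin{split}
2G={}&\Delta Ric+\frac12\nabla^2R-\frac{1-\alpha}6(\Delta R\,g+\nabla^2R)\\
&-2\mathring W(E)+2E^2-\frac12|E|^2g+\frac{2-\alpha}6RE .
\end{split}
\end{equation}
Taking the trace, and using the invariance of $\F^\alpha$ under diffeomorphisms, we get
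\begin{equation}\label{eq:trace}
\tr G=\frac\alpha4\Delta R,\qquad\dv G=0 .
\end{equation}

\begin{prop}\label{prop:short}
For every metric $g_0$, the flow \eqref{eq:flow} has a unique maximal smooth solution $(g_t)_{t\in[0,T)}$, with $T>0$. Its volume is constant, and $\frac d{dt}\F^\alpha(g_t)=-2\nm{G}_2^2$.
\end{prop}

\begin{proof}
Let $P$ be a polynomial natural symmetric $2$-tensor. By \cite[Theorem A]{BH11}, the equation $\partial_tg=P(g)$ has a smooth short-time solution on a compact manifold if, for some polynomial natural vector field $V(g,g_0)$, the linearization of $-P-L_Vg$ at $g_0$ has positive definite principal symbol. Take
\[
V=\tfrac12\Delta X+\tfrac14\nabla R,\qquad X^k=g^{ij}\bigl(\Gamma_{ij}^k(g)-\Gamma_{ij}^k(g_0)\bigr).
\]
As in DeTurck's trick, the linearization of $Ric-\frac12L_Xg$ has principal part $\frac12\Delta$. For a unit covector $\xi$, let $\Pi=g-\xi\otimes\xi$. The linearization of $R$ has symbol $h\mapsto\ps h\Pi$, so that of $2G-L_Vg$ has symbol
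\[
h\longmapsto\frac12h-\frac{1-\alpha}6\ps h\Pi\,\Pi .
\]
Since $|\Pi|^2=3$, this symmetric map has eigenvalues $\frac12$ and $\frac\alpha2$, and existence follows.

Uniqueness holds on compact $4$-manifolds for every flow $\partial_tg=-\Delta Ric+a\Delta R\,g+b\nabla^2R+Rm*Rm$ with $a<\frac16$ (\cite[Theorem A]{BH15}, see also \cite[Theorem 1]{Kot16}), and here $a=\frac{1-\alpha}6$. The volume is constant by \eqref{eq:trace}, and the last identity follows from the definition of $G$.
\end{proof}

\section{Yamabe and Sobolev constants}\label{sec:Sobolev}

Let $\bar R$ be the mean value of $R$, and let
\[
\rho_g=\frac4{\sqrt3}\Bigl(\F_W(g)+\frac14\F_E(g)\Bigr)^{1/2}.
\]

\begin{prop}\label{prop:Sobolev}
Every $\epsilon$-pinched metric satisfies:
\begin{enumerate}
\item[(i)] $\nm{Rm}_2\leq C$ and $Y_g-\rho_g\geq c$;
\item[(ii)] $\nm{R-\bar R}_2^2\leq12\nm E_2^2$;
\item[(iii)] $\nm U_4\leq C\nm U_{H^1}$ for every function or tensor $U$ of class $H^1$.
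\end{enumerate}
\end{prop}

The computation behind (i) is Bour's. For (ii) and (iii), compare \cite[Section 2]{Str12} and the proof of \cite[Lemma 2.1]{Lai26}. All three rest on an observation of Gursky \cite{Gur94}, which we prove with subcritical minimizers in place of a Yamabe metric.

\begin{lem}\label{lem:Gursky}
If $Y_g>0$, then
\[
24\bigl(8\pi^2\chi(M)-\F_W(g)\bigr)=\F_R(g)-12\F_E(g)\leq\inf_{\tilde g\in[g]}\F_R(\tilde g)\leq36Y_g^2 .
\]
\end{lem}

\begin{proof}
The equality is \eqref{eq:GB}. It shows that $\F_R-12\F_E$ is conformally invariant, which gives the first inequality.

For the second, scale $g$ to volume one. For $2<p<4$, let $Y_p\geq0$ be the infimum of the right-hand side of \eqref{eq:Yamabe} under the constraint $\nm u_p=1$. Testing with a fixed function shows that $\limsup_{p\to4}Y_p\leq Y_g$. As $H^1\subset L^p$ is compact, $Y_p$ is attained by a smooth positive $u$ solving $\Delta u+\frac16Ru=Y_pu^{p-1}$ (see \cite[Section 4]{LP87}). The metric $u^2g$ has scalar curvature $6Y_pu^{p-4}$. Since $0<2p-4<p$, H\"older's inequality gives
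\[
\F_R(u^2g)=36Y_p^2\int_Mu^{2p-4}dv\leq36Y_p^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Proposition]
The bound on $\F^\alpha$ bounds $\F_W$ and $\F_E$, hence $\F_R$ by \eqref{eq:GB}. Taking $u=1$ in \eqref{eq:Yamabe} gives $0<6Y_g\leq\bar R\leq C$. By the lemma and the definition of $m_\alpha$,
\[
\frac3{16}(Y_g^2-\rho_g^2)\geq\pi^2\chi(M)-\frac98\F_W-\frac14\F_E\geq\pi^2\chi(M)-\frac{\F^\alpha}{m_\alpha}\geq\epsilon ,
\]
and (i) follows. The lemma also gives (ii), since
\[
\nm{R-\bar R}_2^2=\F_R-\bar R^2\leq\F_R-36Y_g^2\leq12\F_E .
\]
In particular $\nm{R-\bar R}_2\leq3\rho_g\leq3Y_g$. By \eqref{eq:Yamabe} and H\"older's inequality,
\[
Y_g\nm u_4^2\leq\nm{\nabla u}_2^2+\frac{\bar R}6\nm u_2^2+\frac{Y_g}2\nm u_4^2 .
\]
Since $Y_g\geq c$, taking $u=|U|$ proves (iii).
\end{proof}

\section{Coercivity of the gradient of $\F^\alpha$}\label{sec:coercive}

We need two pointwise inequalities. The first is equivalent to the last lemma of \cite[Section 4]{Bou10}, and we prove it by diagonalizing $E$.

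\begin{lem}\label{lem:algebra}
On every Riemannian $4$-manifold,
\[
\bigl|\ps{\mathring W(E)}E-\tr E^3\bigr|\leq\frac2{\sqrt3}\Bigl(|W|^2+\frac14|E|^2\Bigr)^{1/2}|E|^2 .
\]
\end{lem}

\begin{proof}
By homogeneity in $(W,E)$, we may assume $|E|=1$. Take an orthonormal eigenbasis $e_0,\dots,e_3$ of $E$, with eigenvalues $\lambda_0,\dots,\lambda_3$. For $\{i,j,k\}=\{1,2,3\}$, tracelessness allows us to set
\[
x_i=\lambda_0+\lambda_i=-(\lambda_j+\lambda_k),\qquad w_i=W_{0i0i}=W_{jkjk}.
\]
Then $\sum x_i^2=1$, $\tr E^3=3x_1x_2x_3$, $\sum w_i=0$ and $2\sum w_i^2\leq|W|^2$. Since $2(\lambda_0\lambda_i+\lambda_j\lambda_k)=2x_i^2-1$,
\[
\ps{\mathring W(E)}E=\sum w_i(2x_i^2-1)=2\sum w_i\bigl(x_i^2-\tfrac13\bigr).
\]
Let $s=\sum_{i<j}x_i^2x_j^2$. We have $\sum(x_i^2-\frac13)^2=2(\frac13-s)$, and $s=s\sum x_i^2\geq9(x_1x_2x_3)^2$ by the arithmetic-geometric mean inequality. Applying Cauchy-Schwarz twice,
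\[
\bigl|\ps{\mathring W(E)}E\bigr|+|\tr E^3|\leq2|W|\sqrt{\tfrac13-s}+\sqrt s\leq\frac1{\sqrt3}\sqrt{4|W|^2+1}.\qedhere
\]
\end{proof}

The second is a rough version of the refined Kato inequality of \cite{GL99}, which does not require $W$ to be harmonic. We write $(\dv W)_{jkl}=\nabla^iW_{ijkl}$, with its usual norm.

\begin{lem}\label{lem:Kato}
On every Riemannian $4$-manifold, almost everywhere,
\[
\bigl|\nabla|W|\bigr|^2\leq\frac45\bigl(|\nabla W|^2+|\dv W|^2\bigr).
\]
\end{lem}

\begin{proof}
In dimension four, every algebraic Weyl tensor $Z$ satisfies $Z_{ipqr}Z_j{}^{pqr}=|Z|^2g_{ij}$ (see \cite[Chapter 4.H]{Bes87}). That is, $|Z(e,\cdot,\cdot,\cdot)|=|Z|$ for every unit vector $e$. Choose an orthonormal basis $e_1,\dots,e_4$ such that $\nabla|W|$ is a multiple of $e_1$. Since $\dv W=\sum_i(\nabla_iW)(e_i,\cdot,\cdot,\cdot)$, the triangle inequality gives
\[
|\nabla_1W|\leq|\dv W|+|\nabla_2W|+|\nabla_3W|+|\nabla_4W| .
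\]
Hence $|\nabla_1W|^2\leq4\bigl(|\dv W|^2+|\nabla W|^2-|\nabla_1W|^2\bigr)$, and we conclude with $|\nabla|W||\leq|\nabla_1W|$.
\end{proof}

We also use the integrated Weitzenb\"ock formula for the Weyl tensor, valid on every compact $4$-manifold (\cite[(3.23)]{CGY03}; the harmonic case is in \cite{Der83}). With our norms it reads
\begin{equation}\label{eq:Weitz}
\int_M\Bigl(|\nabla W|^2+\frac12R|W|^2\Bigr)dv=\int_M\Bigl(|\dv W|^2+18\det W^++18\det W^-\Bigr)dv .
\end{equation}
The integrands do not depend on the local orientation, so $M$ need not be orientable. As $W^\pm$ are traceless symmetric $3\times3$ matrices, $18\det W^\pm\leq\sqrt6\,|W^\pm|^3$. The last two terms therefore add up to at most $\sqrt6\,|W|^3$.

\paragraph{Proof of Theorem \ref{thm:coercive}}
Let $\eta=\nm E_2\nm G_2$. We estimate $R$, $E$ and $W$ in turn.

\medskip
\noindent1) \emph{The scalar curvature.} By \eqref{eq:trace} and Proposition~\ref{prop:Sobolev}(ii),
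\begin{equation}\label{eq:R}
\nm{\nabla R}_2^2=\frac4\alpha\int_M(R-\bar R)\tr G\,dv\leq C\eta .
\end{equation}
We do not know that $R$ is positive. However, \eqref{eq:Yamabe} applied to $R_-=\max(-R,0)$ gives $Y_g\nm{R_-}_4^2\leq\nm{\nabla R}_2^2\leq C\eta$. Thus, for $U=E$ or $U=W$,
\begin{equation}\label{eq:Rminus}
-\int_MR|U|^2dv\leq\nm{R_-}_4\nm U_2\nm U_4\leq C\eta^{1/2}\nm U_4 .
\end{equation}
For these two tensors and for $b\in[\frac16,1]$, we deduce the implication
\begin{equation}\label{eq:absorb}
\bigl\lVert\nabla|U|\bigr\rVert_2^2+b\int_MR|U|^2dv\leq\rho_g\nm U_4^2+C\eta\quad\Longrightarrow\quad\nm U_4^2\leq C'\eta .
\end{equation}
Indeed, by \eqref{eq:Yamabe} and \eqref{eq:Rminus}, the inequality on the left gives $(Y_g-\rho_g)\nm U_4^2\leq C\eta+C\eta^{1/2}\nm U_4$, and $Y_g-\rho_g\geq c$.

\medskip
\noindent2) \emph{The traceless Ricci tensor.} Take the $L^2$ product of \eqref{eq:G} with $E$. Since $\dv E=\frac14\nabla R$,
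\begin{align*}
\nm{\nabla E}_2^2+\frac{2-\alpha}6\int_MR|E|^2dv
&=2\int_M\bigl(\ps{\mathring W(E)}E-\tr E^3+\ps GE\bigr)dv+\frac{2+\alpha}{24}\nm{\nabla R}_2^2\\
&\leq\rho_g\nm E_4^2+C\eta ,
\end{align*}
by Lemma~\ref{lem:algebra}, Cauchy-Schwarz and \eqref{eq:R}. As $|\nabla|E||\leq|\nabla E|$, the implication \eqref{eq:absorb} gives $\nm E_4^2\leq C\eta$. The same display and \eqref{eq:Rminus} then give $\nm{\nabla E}_2^2\leq C\eta$.

\medskip
\noindent3) \emph{The Weyl tensor.} The second Bianchi identity gives $|\dv W|\leq C|\nabla Ric|$, so $\nm{\dv W}_2^2\leq C\eta$ by the first two steps. Then \eqref{eq:Weitz} yields
\begin{equation}\label{eq:W}
\nm{\nabla W}_2^2+\frac12\int_MR|W|^2dv\leq\sqrt6\,\nm W_2\nm W_4^2+C\eta .
\end{equation}
Multiply by $\frac45$ and apply Lemma~\ref{lem:Kato}. Since $\frac45\sqrt6<\frac4{\sqrt3}$, we obtain
\[
\bigl\lVert\nabla|W|\bigr\rVert_2^2+\frac25\int_MR|W|^2dv\leq\rho_g\nm W_4^2+C\eta .
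\]
So $\nm W_4^2\leq C\eta$ by \eqref{eq:absorb}, and $\nm{\nabla W}_2^2\leq C\eta$ by \eqref{eq:W} and \eqref{eq:Rminus}. All three components of $\nabla Rm$ are now estimated.\qed

\section{Energy estimates}\label{sec:energy}

The following estimate takes the place of the Bando-Bernstein-Shi estimates. It assumes no pointwise bound on the curvature.

\begin{prop}\label{prop:energy}
Let $(g_t)$ be a solution of \eqref{eq:flow} made of $\epsilon$-pinched metrics. For every $k\geq1$ there is $\Lambda_k=\Lambda_k(\alpha)>0$ such that $y_k=\nm{\nabla^kRm}_2^2+\Lambda_k\nm{\nabla^kR}_2^2$ satisfies
\begin{equation}\label{eq:energy}
y_k'+c_ky_k\leq C_k\bigl(1+y_1^{k+2}\bigr).
\end{equation}
\end{prop}

We first record the evolution of the curvature. Let $\Q_k$ stand for any sum of terms
\[
\nabla^iRm*\nabla^jRm\quad(i+j=k+2)\qquad\text{and}\qquad\nabla^iRm*\nabla^jRm*\nabla^lRm\quad(i+j+l=k).
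\]
Note that $\nabla\Q_k=\Q_{k+1}$, and that reordering the derivatives in $\nabla^{k+4}Rm$ produces a term $\Q_k$.

\begin{lem}\label{lem:evolution}
Along the flow \eqref{eq:flow}, for all $k\geq0$,
\begin{align*}
\partial_t\nabla^kRm&=-\frac12\Delta^2\nabla^kRm+g*\nabla^{k+4}R+\Q_k,\\
\partial_t\nabla^kR&=-\frac\alpha2\Delta^2\nabla^kR+\Q_k .
\end{align*}
\end{lem}

\begin{proof}
Let $h=-2G$. It has the form $g*\nabla^2Rm+Rm*Rm$, so $Rm*h=\Q_0$. The usual variation formulas are
\[
\partial_tR=\Delta\tr h+\dv\dv h-\ps{Ric}h,\qquad\partial_tRm=\mathcal L(h)+Rm*h,
\]
where
\[
2\mathcal L(h)_{ijkl}=\nabla_i\nabla_lh_{jk}+\nabla_j\nabla_kh_{il}-\nabla_i\nabla_kh_{jl}-\nabla_j\nabla_lh_{ik}.
\]
For $k=0$, the equation for $R$ follows from \eqref{eq:trace}. For $Rm$, we apply $\mathcal L$ to each term of \eqref{eq:G}. The second Bianchi identity gives $\mathcal L(Ric)=\frac12\Delta Rm+Rm*Rm$ (see \cite[Section 7]{Ham82}). Commuting derivatives, we get $\mathcal L(\Delta Ric)=\frac12\Delta^2Rm+\Q_0$ and $\mathcal L(\nabla^2R)=\Q_0$. Finally, $\mathcal L(\Delta R\,g)=g*\nabla^4R$ and $\mathcal L(Rm*Rm)=\Q_0$.

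The case $k\geq1$ follows by induction, from $\partial_t\nabla U=\nabla\partial_tU+\nabla h*U$.
\end{proof}

\begin{proof}[Proof of the Proposition]
Pair the two equations of the lemma with $\nabla^kRm$ and $\nabla^kR$, and integrate by parts twice. The commutators, and the variations of the norms and of the volume form, only add terms $\int_M\nabla^kRm*\Q_k\,dv$. Therefore
\begin{align*}
\frac d{dt}\nm{\nabla^kRm}_2^2&\leq-\nm{\nabla^{k+2}Rm}_2^2+K\nm{\nabla^{k+2}R}_2\nm{\nabla^{k+2}Rm}_2+\int_M\nabla^kRm*\Q_k\,dv,\\
\frac d{dt}\nm{\nabla^kR}_2^2&=-\alpha\nm{\nabla^{k+2}R}_2^2+\int_M\nabla^kRm*\Q_k\,dv,
\end{align*}
with $K=K(k,\alpha)>0$. With $\Lambda_k=K^2/(2\alpha)$, we get
\[
y_k'\leq-\frac12\nm{\nabla^{k+2}Rm}_2^2+\int_M\nabla^kRm*\Q_k\,dv .
\]
Let $a_j=\nm{Rm}_{H^j}$. Since $a_0\leq C$, Lemma~\ref{lem:interpolation} and Young's inequality give $a_{k+1}^2\leq\frac12a_{k+2}^2+C_k$. Hence
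\begin{equation}\label{eq:yk}
y_k'\leq-\frac14a_{k+2}^2+C_k+\int_M\nabla^kRm*\Q_k\,dv .
\end{equation}

We estimate the last integral by H\"older's inequality and Proposition~\ref{prop:Sobolev}(iii). In a term with three factors, order the indices so that $i\leq j$ and use the exponents $(4,4,2)$; this gives the bound $C_ka_{k+1}a_{i+1}a_j$. In a term with four factors, use $(4,4,4,4)$; this gives $C_ka_{k+1}a_{i+1}a_{j+1}a_{l+1}$. In both cases we have a product of $p\in\{3,4\}$ numbers $a_n$, whose indices lie in $[1,k+2]$ and add up to $2k+4$.

Interpolate each factor between $a_1$ and $a_{k+2}$ by Lemma~\ref{lem:interpolation}. The total exponent of $a_{k+2}$ is $\theta=\frac{2k+4-p}{k+1}<2$, and that of $a_1$ is $p-\theta=(k+2)(2-\theta)$. By Young's inequality,
\[
\Bigl|\int_M\nabla^kRm*\Q_k\,dv\Bigr|\leq\frac18a_{k+2}^2+C_ka_1^{2k+4}.
\]
Insert this in \eqref{eq:yk}, and use $y_k\leq C_ka_{k+2}^2$ and $a_1^2\leq C+y_1$.
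\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\paragraph{Proof of Theorem \ref{thm:main}}
Let $(g_t)_{t\in[0,T)}$ be the maximal solution. If $g_t$ is a solution then so is $\lambda g_{t/\lambda^2}$, so we may assume that the volume is one. Choose $\epsilon>0$ such that $g_0$ is $\epsilon$-pinched, and let $F(t)=\F^\alpha(g_t)$, so that $F'=-2\nm G_2^2$. In this proof the constants may depend on $g_0$, but not on $t$.

\medskip
\noindent1) \emph{The metrics remain $\epsilon$-pinched.} The volume is constant and $F$ is nonincreasing, so $g_t$ is $\epsilon$-pinched whenever $Y_{g_t}>0$. In that case $Y_{g_t}\geq c$, by Proposition~\ref{prop:Sobolev}(i). The Yamabe constant is continuous on the space of smooth metrics \cite[Proposition 4.31]{Bes87}, so $Y_{g_t}\geq c$ on all of $[0,T)$.

\medskip
\noindent2) \emph{The energy decays and the curvature stays bounded.} Since the volume is one and $\nm E_2\leq CF^{1/2}\leq C$, Theorem~\ref{thm:coercive} gives $F\leq CF^{1/2}\nm G_2$ and $y_1\leq C\nm G_2$. Hence
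\begin{equation}\label{eq:key}
F\leq-CF'\qquad\text{and}\qquad y_1^2\leq-CF' .
\end{equation}
By the first inequality, $F(t)\leq F(0)e^{-ct}$. By the second one and \eqref{eq:energy} for $k=1$, there is a constant $K>0$ such that
\[
y_1'+c_1y_1\leq C_1-KF'y_1 .
\]
So $z=e^{KF}y_1$ satisfies $z'+c_1z\leq C_1e^{KF(0)}$, and $y_1\leq z$ is bounded on $[0,T)$. The right-hand side of \eqref{eq:energy} is now bounded for every $k$, and hence so is $y_k$. By Lemma~\ref{lem:embedding}, for all $k$,
\[
\nm{Rm}_{H^k}+\nm{\nabla^kRm}_\infty\leq C_k\qquad\text{on }[0,T).
\]

\noindent3) \emph{The speed decays.} Since $\nabla R=4\dv E$, formula \eqref{eq:G} has the form $G=g*\nabla^2E+Rm*E$. By the previous step and Lemmas~\ref{lem:embedding} and~\ref{lem:interpolation}, there is $\gamma>0$ such that for all $k$,
\begin{equation}\label{eq:decay}
\nm{\nabla^kG}_\infty\leq C_k\nm E_{H^{k+5}}\leq C_k\nm E_2^{1/2}\nm E_{H^{2k+10}}^{1/2}\leq C_ke^{-\gamma t}.
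\end{equation}

\noindent4) \emph{Convergence.} We integrate \eqref{eq:decay} in time, as in \cite[Section 14]{Ham82}. The case $k=0$ shows that the metrics $g_t$ are uniformly equivalent to $g_0$. Let $\bar\nabla$ be the connection of $g_0$ and $A=\nabla-\bar\nabla$, so that $\partial_tA=g^{-1}*\nabla G$. Suppose that $\bar\nabla^jA$ is bounded for all $j<k$. Then $\bar\nabla^k$ of a tensor is controlled by its $\nabla$-derivatives of order at most $k$. So $\bar\nabla^k\partial_tg$ and $\bar\nabla^k\partial_tA$ are $O(e^{-\gamma t})$, and $\bar\nabla^kA$ is bounded too. By induction,
\[
\nm{\partial_tg}_{C^k(g_0)}\leq C_ke^{-\gamma t}\qquad\text{for all }k .
\]

Thus $g_t$ converges smoothly to a metric $g_T$ as $t\to T$. If $T$ were finite, the solution starting from $g_T$ would extend the flow. So $T=\infty$, and the convergence is exponential. The limit satisfies $\F^\alpha(g_\infty)=0$, that is $W=0$ and $E=0$, so it has constant curvature. This curvature is positive because $\bar R\geq6Y_{g_t}\geq6c$ along the flow. The only spherical space forms of dimension four are $S^4$ and $\mathbb RP^4$.\qed

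\paragraph{Proof of Corollary \ref{cor:sphere}}
Take $\alpha=\frac4{13}$, so that $m_\alpha=\frac8{13}$. By \eqref{eq:GB},
\[
\F^\alpha=\frac9{13}\Bigl(\F_W+\frac29\F_E\Bigr)=\F_W+\frac1{78}\F_R-\frac{32}{13}\pi^2\chi(M).
\]
Under the first assumption, Theorem~\ref{thm:main} applies to $g$. Under the second, it applies to some metric conformal to $g$, by the last inequality of Lemma~\ref{lem:Gursky}.\qed

\section{Appendix}

Both lemmas are standard. We include the proofs to show what the constants depend on.

\subsection{Interpolation in $L^2$}

\begin{lem}\label{lem:interpolation}
Let $0\leq i\leq j\leq l$ with $i<l$. Every tensor $U$ on a compact Riemannian $4$-manifold satisfies
\[
\nm U_{H^j}\leq C(l)\,\nm U_{H^i}^{\frac{l-j}{l-i}}\,\nm U_{H^l}^{\frac{j-i}{l-i}} .
\]
\end{lem}

\begin{proof}
Let $a_n=\nm U_{H^n}$. Since $|\Delta V|\leq2|\nabla^2V|$ for every tensor $V$, we have for $n\geq1$
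\[
a_n^2=a_{n-1}^2+\int_M\ps{\Delta\nabla^{n-1}U}{\nabla^{n-1}U}\,dv\leq3a_{n-1}a_{n+1}.
\]
So the sequence $3^{n^2/2}a_n$ is logarithmically convex.
\end{proof}

\subsection{A Sobolev embedding}

\begin{lem}\label{lem:embedding}
Let $(M,g)$ be a compact Riemannian $4$-manifold of volume one. Assume that $\nm u_4\leq S\nm u_{H^1}$ for all $u\in H^1(M)$, with $S\geq1$. Then $\nm U_\infty\leq C(S)\nm U_{H^3}$ for every smooth tensor $U$.
\end{lem}

\begin{proof}
The assumption, applied to $|U|^2$, $|U|$ and $|\nabla U|$, gives
\[
\nm U_8^2\leq S\bigl(2\nm U_4\nm{\nabla U}_4+\nm U_4^2\bigr)\leq3S^3\nm U_{H^2}^2 ,
\]
and the same holds for $\nabla U$. It is therefore enough to bound $u=|U|$ when $\nm u_8+\nm{\nabla u}_8=1$. We use Moser's iteration. For $q\geq8$ and $p=1+\frac{3q}8$, H\"older's inequality gives
\[
\nm u_{4p}^p=\nm{u^p}_4\leq Sp\bigl(\nm{u^{p-1}\nabla u}_2+\nm{u^{p-1}u}_2\bigr)\leq Sp\,\nm{u^{p-1}}_{8/3}=Sp\,\nm u_q^{p-1}.
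\]
As $4p\geq\frac32q$ and $\frac q3\leq p\leq q$, the quantity $N(q)=\max(1,\nm u_q)$ satisfies $N(\frac32q)\leq(Sq)^{3/q}N(q)$. Finally $N(8)=1$, and the product of the factors $(Sq)^{3/q}$ over $q=8(\frac32)^n$, $n\geq0$, converges.
\end{proof}

\end{document}
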